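# The statistical threshold of multi-frequency group synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact information-theoretic threshold for strong detection and weak recovery in Gaussian synchronization over any compact group with a fixed set of frequencies. For a finite group observed at all frequencies, the threshold depends only on the order of the group. It lies strictly below the spectral threshold if and only if the order is at least five. Over $SO(2)$ such a gap appears exactly when there are at least three frequencies. For single-frequency synchronization over $SO(d)$ it appears exactly when $d=3$, a case where earlier numerical experiments reported no gap. The main tool is a symmetry principle: the replica potential of a finite-rank spiked matrix model always has a global maximizer with all the symmetries of the prior.

## 1 Introduction

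In group synchronization, one seeks elements $g_1,\dots,g_n$ of a compact group $G$ from noisy measurements of the ratios $g_ig_j^{-1}$. The group $\mathbb Z_2$ models community detection, $SO(2)$ models phase and clock alignment, and $SO(3)$ models orientation estimation in imaging.

In the Gaussian model of Perry, Wein, Bandeira and Moitra [PWBM16], one fixes some irreducible representations of $G$, called *frequencies*. For each frequency $\rho$, of dimension $d_\rho$, one observes the block matrix

$$Y_\rho=\frac{\lambda}{n}\big(\rho(g_ig_j^{-1})\big)_{i,j\le n}+\frac1{\sqrt{nd_\rho}}W_\rho, \tag{1.1}$$

where the $W_\rho$ are independent Gaussian Wigner matrices.

For $\lambda>1$, the top eigenvalue of any one $Y_\rho$ detects the signal. Kireeva, Bandeira and Kunisky [KBK24] showed that, over $SO(2)$ and over finite groups, low-degree polynomials cannot lower this threshold by combining frequencies. Their result gives a statistical-to-computational gap whenever the statistical threshold $\lambda_{\rm stat}$ is less than $1$. This leads to the question we study:

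> *What is $\lambda_{\rm stat}$, and for which synchronization problems is it less than 1?*

For a group of order $L>2$ observed at all frequencies, the known bounds [PWBM16] are

$$\frac{2(L-1)\log(L-1)}{L(L-2)}\le\lambda_{\rm stat}^2\le\frac{4\log L}{L-1}.$$

They give a gap only for $L\ge11$. The exact threshold, the orders $3\le L\le 10$, the circle with two frequencies, and the groups $SO(d)$ with $d\ge3$ are all left open in [KBK24]. We settle each of these.

**Theorem 1.1 (Compact groups; informal).** *For every compact group and finite set of frequencies, strong detection and weak recovery have the same threshold $\lambda_{\rm stat}$. It is given by a variational formula with one scalar per frequency. Below it, the observation is within total variation $o(1)$ of one in which the frequencies carry independent signals.*

**Theorem 1.2 (Finite groups; informal).** *For a group of order $L$ observed at all frequencies, $\lambda_{\rm stat}$ and the limiting mutual information are given by one-dimensional formulas that depend only on $L$. We have $\lambda_{\rm stat}<1$ if and only if $L\ge5$.*

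**Theorem 1.3 (Rotation groups; informal).** *Over $SO(2)$ with frequencies $1,\dots,L$, we have $\lambda_{\rm stat}<1$ if and only if $L\ge3$. Over $SO(d)$ with only the defining representation, we have $\lambda_{\rm stat}<1$ if and only if $d=3$.*

We also extend the low-degree lower bound for $\lambda<1$ to all compact groups, and from degree $o(n^{1/3})$ to degree $cn$. Under the low-degree conjecture, detection in the range $\lambda_{\rm stat}<\lambda<1$ therefore needs time $\exp(\tilde\Omega(n))$. This interpretation is the only conditional statement in the paper.

The main obstacle is that the known free energy formulas are nonconcave maximizations over matrices. Physics calculations restrict them to symmetric points. Averaging does not justify this restriction, because the objective is a difference of convex functions. We justify it by using the fact that the Bayes-optimal overlap increases, in the Loewner order, when side information is added.

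### 1.1 Related work

The formula with one scalar per frequency was predicted in [PWBM18], together with a numerical study of which models have a gap. Our results confirm the formula and the findings for $SO(2)$. For $SO(3)$ with one frequency that study reported no gap, and Theorem 1.3 corrects this.

The closest rigorous work is by Yang, Wee and Fan [YWF24]. They prove a mutual information formula with one positive semidefinite matrix per frequency, and solve it for $SO(2)$ with one frequency. Related matrix formulas appear in [LM19, Mou20, Ree20]. Our Proposition 4.1 is a version of these known results. We include its short proof, which follows [EK18, YWF24]. A reduction to scalars for certain priors with i.i.d. coordinates was obtained by a different method in [BKR24].

The one-dimensional potential in Theorem 1.2 also arises in dense community detection under a symmetric ansatz [LKZ17]. That work predicts a change of behavior after four communities and the large-$L$ asymptotics; see also [BMVVX18]. The same Gaussian channel governs Potts reconstruction on trees of large degree. The scalar inequalities we need for $L=3,4$ were established there with computer assistance [Sly11, MSS23], and we give proofs by hand.

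Equality of the detection and recovery thresholds is known for rank-one spikes [EKJ20] and for sparse block models [MSS24], whose truncation we use. Li [Li26] studies computational limits over $SO(2)$ with a growing number of frequencies, and proposes the comparison with independent signals.

### Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Frobenius norm or the $L^2$ norm under the null law, and $\preceq$ for the Loewner order. The letter $Z$ denotes a standard Gaussian vector. The group, the frequencies and the signal strengths are fixed as $n\to\infty$.

## 2 Gaussian additive models

Let $x$ be drawn from a prior on a compact space, and let $\theta$ be a continuous map into a Euclidean space. The planted law $\mathbb P$ is that of $Y=\theta(x)+Z$, and the null law $\mathbb Q$ is that of $Z$. The likelihood ratio is

$$\mathcal L(Y)=\mathbb E_{x'}\exp\big(\langle Y,\theta(x')\rangle-|\theta(x')|^2/2\big).$$

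The *kernel* $S(x,x')=\langle\theta(x),\theta(x')\rangle$ determines the model, up to an isometry and coordinates of pure noise. Kernels add when independent observations are combined. *Strong detection* means testing $\mathbb P_n$ against $\mathbb Q_n$ with both error probabilities tending to zero.

We use three standard facts.

**The I–MMSE identity** [GSV05]. Suppose the kernel is $S_0+rS_1$, where $S_1$ comes from a map $\theta_1$. If $x'$ is a posterior sample, then

$$\frac{d}{dr}\mathrm{KL}(\mathbb P\|\mathbb Q)=\frac12\mathbb E\,S_1(x,x')=\frac12\mathbb E\big|\mathbb E[\theta_1(x)\mid Y]\big|^2. \tag{2.1}$$

This is nondecreasing in $r$. The pair $(x,x')$ has the law of two independent posterior samples.

**The low-degree norm** [KWB22]. Let $\mathcal L^{\le D}$ be the projection of $\mathcal L$ onto polynomials of degree at most $D$. For independent $x,x'$ from the prior,

$$\|\mathcal L^{\le D}\|^2=\mathbb E\sum_{k\le D}S(x,x')^k/k!. \tag{2.2}$$

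Drawing $x,x'$ from two different priors gives the inner product of the two projections.

**Gaussian comparison.** Let $\xi,\xi'$ be continuous centered Gaussian fields with $\operatorname{Cov}\xi\ge\operatorname{Cov}\xi'-c$ pointwise. For every nonzero finite measure $\nu$,

$$\mathbb E\log\int e^{\xi-\operatorname{Var}\xi/2}d\nu\le\mathbb E\log\int e^{\xi'-\operatorname{Var}\xi'/2}d\nu+\frac c2. \tag{2.3}$$

To see this, take the fields independent and interpolate along $\sqrt r\,\xi+\sqrt{1-r}\,\xi'$. By Gaussian integration by parts, the derivative is an average of $-\frac12(\operatorname{Cov}\xi-\operatorname{Cov}\xi')$.

## 3 Synchronization over compact groups: main results

### 3.1 Model definition

A *frequency* $a$ is a nontrivial irreducible complex representation $\rho$ of $G$, identified with its conjugate. Let $d$ be its complex dimension and $\chi$ its character. Let $V_a$ be the space of real functions in the span of the matrix coefficients of $\rho$ and $\bar\rho$, and put $M_a=\dim V_a$. Set $K_a=d\chi$ if $\rho\cong\bar\rho$, and $K_a=d(\chi+\bar\chi)$ otherwise.

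Let $\phi_a(g)\in\mathbb R^{M_a}$ list the values at $g$ of an orthonormal basis of $V_a\subset L^2(G)$. For a finite nonempty set $\Psi$ of frequencies, put

$$\phi=(\phi_a)_{a\in\Psi},\qquad M=\sum_aM_a,\qquad K=\sum_aK_a.$$

Under Haar measure, the Peter–Weyl theorem gives

$$\mathbb E\phi=0,\qquad\mathbb E\phi\phi^\top=I,\qquad\langle\phi_a(g),\phi_a(h)\rangle=K_a(g^{-1}h),\qquad|\phi_a|^2=M_a. \tag{3.1}$$

Under left and right translation, the $V_a$ are pairwise inequivalent irreducible real representations of $G\times G$.

**Definition 3.1.** Let $\boldsymbol\lambda=(\lambda_a)_{a\in\Psi}$ be positive. Under $\mathbb P_n$, draw $g_1,\dots,g_n$ independently from Haar measure and observe

$$Y^a_{ij}=\frac{\lambda_a}{\sqrt{2n}}\,\phi_a(g_ig_j^{-1})+Z^a_{ij},\qquad a\in\Psi,\quad 1\le i,j\le n,$$

with independent noise vectors. Under $\mathbb Q_n$, observe only the noise. The law $\mathbb P_n^{\rm ind}$ is defined like $\mathbb P_n$, but with an independent signal for each frequency.

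Since $K_a$ is a class function, the kernel of this model is

$$S(g,g')=\frac n2\sum_a\lambda_a^2|v_a|^2,\qquad v_a=v_a(g,g')=\frac1n\sum_i\phi_a(g_i^{-1}g_i'). \tag{3.2}$$

This is the kernel of (1.1) computed in [KBK24] for real, complex and quaternionic frequencies, so the two models are equivalent.

Write $v=(v_a)_a$. *Weak recovery* means that some estimator $\hat g(Y)\in G^n$ has $\liminf\mathbb E|v(g,\hat g)|^2>0$.

### 3.2 Formal statement of results

For $s\in[0,\infty)^\Psi$ and a single Haar element $g$, let $y=(\sqrt{s_a}\,\phi_a(g)+Z_a)_a$. Define

$$\psi(s)=\mathrm{KL}\big(\mathrm{Law}(y)\,\|\,\mathcal N(0,I)\big),$$

$$F(\boldsymbol\lambda)=\max_{s\ge0}\Big\{\psi(s)-\sum_a\frac{M_as_a^2}{4\lambda_a^2}\Big\},\qquad\kappa(\boldsymbol\lambda)=\sup_{s\ne0}\frac{4\psi(s)}{\sum_aM_as_a^2/\lambda_a^2}.$$

Thus $F>0$ exactly when $\kappa>1$. By (2.1), $\partial_a\psi\le M_a/2$, so the maximum may be restricted to $s_a\le\lambda_a^2$.

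**Theorem 3.2.** *We have $\frac1n\mathrm{KL}(\mathbb P_n\|\mathbb Q_n)\to F(\boldsymbol\lambda)$. Equivalently,*

$$\frac1nI(g;Y)\to\frac14\sum_aM_a\lambda_a^2-F(\boldsymbol\lambda).$$

**Theorem 3.3.**

1. *If $\kappa(\boldsymbol\lambda)>1$, strong detection and weak recovery are possible.*
2. *If $\kappa(\boldsymbol\lambda)<1$, both are impossible. Moreover, $\mathbb P_n$ is contiguous to $\mathbb Q_n$, and $\mathrm{TV}(\mathbb P_n,\mathbb P_n^{\rm ind})\to0$.*

*In particular, when all $\lambda_a$ equal $\lambda$, the threshold is*

$$\lambda_{\rm stat}^2=\inf_{s\ne0}\frac{\sum_aM_as_a^2}{4\psi(s)}\le1. \tag{3.3}$$

Theorem 3.2 rests on the following principle, which is not specific to synchronization. For a bounded random vector $x\in\mathbb R^M$ and $Q\succeq0$, let

$$\psi_x(Q)=\mathrm{KL}\big(\mathrm{Law}(Q^{1/2}x+Z)\,\|\,\mathcal N(0,I)\big).$$

**Theorem 3.4 (Symmetry principle).** *The function $\psi_x(Q)-\|Q\|^2/4$ attains its maximum over $Q\succeq0$ at a matrix that commutes with every orthogonal transformation preserving the law of $x$.*

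Finally, we record the computational lower bound. Its proof is the standard local Chernoff argument [KWB22, BBKMW21].

**Proposition 3.5.** *If $\max_a\lambda_a<1$, there is $c>0$ such that $\|\mathcal L_n^{\le D}\|=O(1)$ for $D\le cn$.*

## 4 Synchronization over compact groups: proofs

**Proof outline.** We first express the free energy as a maximum over an algebra of matrices. We then show that the maximum over *all* matrices is attained at a symmetric point, which lies in that algebra. A truncated second moment argument turns this into the detection threshold.

### 4.1 The matrix formula

Let $x_1,\dots,x_n$ be i.i.d. copies of a bounded vector $x\in\mathbb R^M$. For two configurations put $R=\frac1n\sum_ix_ix_i'^\top$. Let $\mathcal A$ be a unital algebra of $M\times M$ matrices closed under transposition, and let $\Pi$ be the orthogonal projection onto $\mathcal A$.

Suppose a Gaussian additive model has kernel $\frac n2\|\Pi R\|^2$. For $H\succeq0$, add the observations $H^{1/2}x_i+Z_i$. Let $nf_n(H)$ be the KL divergence of the resulting model from its null law.

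**Proposition 4.1.** $\displaystyle f_n(H)\to\max_{Q\in\mathcal A,\ Q\succeq0}\big\{\psi_x(H+Q)-\|Q\|^2/4\big\}.$

*Proof.* The full kernel is $S_1=\frac n2\|\Pi R\|^2+n\langle H,R\rangle$. For every $B\in\mathcal A$,

$$S_1=n\langle H+B,R\rangle-\frac n2\|B\|^2+\frac n2\|\Pi R-B\|^2. \tag{4.1}$$

*Lower bound.* Take $Q\succeq0$ in $\mathcal A$. The kernel $S_0=n\langle H+Q,R\rangle$ has KL divergence $n\psi_x(H+Q)$. By (2.1) and (4.1), the derivative of the divergence along $(1-r)S_0+rS_1$ is at least $-n\|Q\|^2/4$.

*Upper bound.* Fix a finite $\varepsilon$-net, independent of $n$, of a ball in $\mathcal A$ containing all values of $\Pi R$. Condition on the signal. Partition the configurations $x'$ into cells indexed by net points $B$, so that $\|\Pi R-B\|\le\varepsilon$ on the cell of $B$. Discard null cells, and write $\mathcal L=\sum_B\mathcal L_B$ accordingly.

Each $\log\mathcal L_B$ is $O(\sqrt n)$-Lipschitz in the noise. Hence

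$$\mathbb E_Z\log\mathcal L\le\max_B\mathbb E_Z\log\mathcal L_B+O_\varepsilon(\sqrt n).$$

Take a singular value decomposition $B=U_1\Sigma U_2^\top$. For $k=1,2$, put

$$Q_k=U_k\Sigma U_k^\top,\qquad A_kx=(H^{1/2}x,\ \Sigma^{1/2}U_k^\top x).$$

The matrices $Q_1,Q_2$ are the square roots of $BB^\top,B^\top B$. So they lie in $\mathcal A$ and have norm $\|B\|$. Also $A_k^\top A_k=H+Q_k$ and $A_1^\top A_2=H+B$.

The exponent in $\mathcal L_B$ is $S_1(x,x')+\xi(x')-\operatorname{Var}\xi(x')/2$, where $\xi$ has covariance $S_1$. Bound the first term by (4.1). Next use (2.3) to replace $\xi$ by $\sum_i\langle Z_i,A_2x_i'\rangle$. By (4.1) with $Q_2$ in place of $B$, this costs at most $n\|B\|^2/4$. Finally, drop the restriction to the cell. We get

$$\mathbb E_Z\log\mathcal L_B\le\sum_i\mathbb E_Z\log\ell_2(A_1x_i+Z)-\frac n4\|B\|^2+\frac{n\varepsilon^2}2,$$

where $\ell_k$ is the density of $A_kx+Z$ with respect to $\mathcal N(0,I)$.

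The summands are bounded and i.i.d. By nonnegativity of KL divergence, their mean is at most $\mathbb E\log\ell_1(A_1x+Z)=\psi_x(H+Q_1)$. Apply the law of large numbers to each of the finitely many $B$, and let $\varepsilon\to0$. ∎

### 4.2 The symmetry principle

*Proof of Theorem 3.4.* Take $\mathcal A$ to be all matrices. The kernel $\frac n2\|R\|^2$ is realized by observing $\langle x_i,x_j\rangle/\sqrt{2n}+Z_{ij}$. Let $f=\lim f_n$, and let $\Gamma$ be the orthogonal symmetry group of the law of $x$.

By (2.1), for $H\succ0$,

$$\nabla f_n(H)=\tfrac12\mathbb E[mm^\top],\qquad m=\mathbb E[x_1\mid\text{all observations}].$$

Increasing $H$ in the Loewner order amounts to adding an independent observation. Conditional Jensen therefore gives the known monotonicity (see [RPD18])

$$H\preceq H'\quad\Longrightarrow\quad\nabla f_n(H)\preceq\nabla f_n(H'). \tag{4.2}$$

In particular, $e_n(h)=f_n(hI)$ is convex, and so is its limit $e(h)$. Fix $h>0$ at which $e$ is differentiable. We claim that $f$ is then differentiable at $hI$ in every matrix direction.

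Let $N$ be a subsequential limit of $\nabla f_n(hI)$. It commutes with $\Gamma$, because the model with $H=hI$ is $\Gamma$-invariant.

Let $\Delta$ be symmetric with operator norm at most $1$, and let $0\le r\le\eta<h$. By (4.2), both $\nabla f_n(hI+r\Delta)$ and $\nabla f_n(hI)$ lie between $\nabla f_n((h-\eta)I)$ and $\nabla f_n((h+\eta)I)$. Since $\operatorname{tr}\nabla f_n(hI)=e_n'(h)$, their difference has trace norm at most $2\big(e_n'(h+\eta)-e_n'(h-\eta)\big)$.

Integrate over $r$ and pass to the limit. With $e'_\pm$ the one-sided derivatives,

$$\big|f(hI+\eta\Delta)-f(hI)-\eta\langle N,\Delta\rangle\big|\le2\eta\big(e'_+(h+\eta)-e'_-(h-\eta)\big)=o(\eta).$$

This proves the claim, with $\nabla f(hI)=N$.

Now let $Q$ be any maximizer in the formula for $f(hI)$, and put $Q'=hI+Q$. For $H\succeq0$, let $(Q'-H)_+$ be the positive part of $Q'-H$. We have $Q'\preceq H+(Q'-H)_+$, and $\psi_x$ is increasing. So

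$$f(H)\ge\psi_x(Q')-\|Q'-H\|^2/4,$$

with equality at $H=hI$. The two sides must have the same gradient there, which gives $Q=2N$. Hence $Q$ commutes with $\Gamma$.

Let $h\downarrow0$ through points of differentiability. The function $\psi_x$ is Lipschitz, so the maximizers stay bounded. Any limit point is a maximizer at $H=0$ that commutes with $\Gamma$. ∎

*Proof of Theorem 3.2.* Put $x(g)=(\sqrt{\lambda_a}\,\phi_a(g))_a$. Left translation acts by orthogonal matrices: $x(hg)=O_hx(g)$. Let $\mathcal A$ be their commutant, so that $\Pi B=\mathbb E_hO_hBO_h^\top$. Then

$$\|\Pi R\|^2=\frac1{n^2}\sum_{i,j}\mathbb E_h\langle x(g_i),x(hg_j)\rangle\langle x(g_i'),x(hg_j')\rangle.$$

Since $K_a$ is a class function, $\langle x(g_i),x(hg_j)\rangle=\sum_a\lambda_a\langle\phi_a(g_ig_j^{-1}),\phi_a(h)\rangle$. Using $\mathbb E\phi\phi^\top=I$, we find $\frac n2\|\Pi R\|^2=S(g,g')$. Thus Proposition 4.1 applies with $H=0$.

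Left and right translations both preserve the law of $x$. By Theorem 3.4 and Schur's lemma, the maximum over all $Q\succeq0$ is attained at a matrix $\bigoplus_aq_aI_{M_a}$. All such matrices lie in $\mathcal A$, so the maximum over $\mathcal A$ equals the maximum over them. Substituting $s_a=\lambda_aq_a$ gives $F$.

The second statement follows from $I(g;Y)=\frac12S(g,g)-\mathrm{KL}(\mathbb P_n\|\mathbb Q_n)$. ∎

### 4.3 Detection and recovery

**Lemma 4.2.** *Suppose $\max_a\lambda_a<1$, and let $g,g'$ be independent signals. There is $\varepsilon>0$ such that $\Pr(|v|>\varepsilon)\le e^{-\Omega(n)}$ and*

$$\mathbb E\,e^S\mathbf 1\{|v|\le\varepsilon\}\to C_\infty:=\prod_a(1-\lambda_a^2)^{-M_a/2}.$$

*For fixed $D$, $\|\mathcal L_n^{\le D}\|^2$ converges to a number $C_D$ that depends only on $D$ and $(\lambda_a,M_a)_a$. Moreover, $C_D\uparrow C_\infty$.*

*Proof.* Choose $p>1$ and $b$ with $p\max_a\lambda_a^2<b<1$. The vector $v$ is an average of i.i.d. bounded, centered, isotropic vectors. Apply Bernstein's inequality on a fine finite net of directions. For small enough $\varepsilon$, this gives

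$$\Pr(|v|\ge r)\le Ce^{-bnr^2/2},\qquad 0\le r\le\varepsilon.$$

So $e^S\mathbf 1\{|v|\le\varepsilon\}$ is bounded in $L^p$. By the central limit theorem, $S$ converges in law to $S_\infty=\frac12\sum_a\lambda_a^2|Z_a|^2$. The claims follow from uniform integrability and (2.2), with $C_D=\mathbb E\sum_{k\le D}S_\infty^k/k!$. ∎

*Proof of Proposition 3.5.* Take $D=\lfloor cn\rfloor$ in (2.2). The event $|v|\le\varepsilon$ contributes $O(1)$. Since $0\le S\le Cn$, its complement contributes at most $(eCn/D)^De^{-\Omega(n)}$. This tends to zero for small $c$. ∎

*Proof of Theorem 3.3.* The vector $y$ defining $\psi$ is centered with covariance $\bigoplus_a(1+s_a)I$. Among laws with these moments, the Gaussian is closest to $\mathcal N(0,I)$. Hence

$$\psi(s)\ge\sum_a\frac{M_a}2\big(s_a-\log(1+s_a)\big).$$

Letting $s\to0$ along the coordinate axes gives $\kappa\ge\max_a\lambda_a^2$. This also proves the inequality in (3.3).

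Let $nF_n(r)$ be the KL divergence at signal strength $\sqrt r\boldsymbol\lambda$. By (2.1), $F_n$ is convex and $F_n(0)=0$. For a posterior sample $g'$,

$$F_n'(1)=\frac14\sum_a\lambda_a^2\,\mathbb E|v_a(g,g')|^2.$$

*Above the threshold.* Here $F_n'(1)\ge F_n(1)\to F>0$, so a posterior sample achieves weak recovery.

The kernel and the prior are invariant under left multiplication by $G^n$. So the conditional law of $\log\mathcal L_n$ given $g$ does not depend on $g$. Since $\log\mathcal L_n$ is $O(\sqrt n)$-Lipschitz in the noise, the event $\{\log\mathcal L_n\ge nF/2\}$ has $\mathbb P_n$-probability tending to one. By Markov's inequality, its $\mathbb Q_n$-probability is at most $e^{-nF/2}$.

*Recovery below the threshold.* Choose $r>1$ with $r\kappa<1$. Then $F_n'(1)\le F_n(r)/(r-1)\to0$. For any estimator $\hat g$, Cauchy–Schwarz gives

$$\mathbb E|v(g,\hat g)|^2=\frac1{n^2}\sum_{i,j}\mathbb E\big\langle\mathbb E[\phi(g_ig_j^{-1})\mid Y],\phi(\hat g_i\hat g_j^{-1})\big\rangle\le\big(M\,\mathbb E|v(g,g')|^2\big)^{1/2}\to0.$$

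*Contiguity.* Take $\varepsilon$ from Lemma 4.2. Let $\mathcal G_n$ be the set of $Y$ for which two independent posterior samples satisfy $|v|\le\varepsilon$ with probability at least $1-\delta_n$. If $\delta_n\to0$ slowly enough, then $\mathbb P_n(\mathcal G_n)\to1$. For $\tilde{\mathcal L}=\mathcal L_n\mathbf 1_{\mathcal G_n}$,

$$\|\tilde{\mathcal L}\|^2\le(1-\delta_n)^{-1}\,\mathbb E\,e^S\mathbf 1\{|v|\le\varepsilon\}\to C_\infty,$$

where the expectation is over independent signals. Contiguity follows from $\mathbb P_n(A)\le\mathbb P_n(\mathcal G_n^c)+\|\tilde{\mathcal L}\|\,\mathbb Q_n(A)^{1/2}$, and it rules out strong detection.

*Total variation.* Fix $D$, and let $p$ be a polynomial of degree at most $D$ with $\|p\|=1$. Gaussian hypercontractivity gives

$$\mathbb E_{\mathbb P_n}p^2\le\|\mathcal L_n^{\le2D}\|\,\|p^2\|\le3^D\|\mathcal L_n^{\le2D}\|=O(1).$$

Hence $\langle\mathcal L_n-\tilde{\mathcal L},p\rangle=\mathbb E_{\mathbb P_n}[p\,\mathbf 1_{\mathcal G_n^c}]\to0$ uniformly in $p$. That is, $\|\mathcal L_n^{\le D}-\tilde{\mathcal L}^{\le D}\|\to0$. Also $\mathbb E_{\mathbb Q_n}|\mathcal L_n-\tilde{\mathcal L}|\to0$. Pythagoras' theorem for $\tilde{\mathcal L}$ now yields

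$$\limsup_n\mathbb E_{\mathbb Q_n}\big|\mathcal L_n-\mathcal L_n^{\le D}\big|\le\sqrt{C_\infty-C_D}. \tag{4.3}$$

The law $\mathbb P_n^{\rm ind}$ is itself a synchronization model, over $G^\Psi$. Its function $\psi$ is the sum of the restrictions of ours to the coordinate axes, so its $\kappa$ is no larger than ours. Thus (4.3) holds for its likelihood ratio $\mathcal L_{\rm ind}$ as well.

If at least one of two independent signals is drawn from the independent prior, then the $v_a$ are independent. By (2.2), $\langle\mathcal L_n^{\le D},\mathcal L_{\rm ind}^{\le D}\rangle=\|\mathcal L_{\rm ind}^{\le D}\|^2$. Therefore

$$\|\mathcal L_n^{\le D}-\mathcal L_{\rm ind}^{\le D}\|^2=\|\mathcal L_n^{\le D}\|^2-\|\mathcal L_{\rm ind}^{\le D}\|^2\to C_D-C_D=0.$$

Letting $D\to\infty$ in (4.3) gives $\mathbb E_{\mathbb Q_n}|\mathcal L_n-\mathcal L_{\rm ind}|\to0$. ∎

## 5 Finite groups and rotation groups: main results

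From now on all $\lambda_a$ equal $\lambda$. We say that a model *has a gap* if $\lambda_{\rm stat}<1$. For independent standard Gaussians $Z_1,\dots,Z_L$, define

$$\psi_L(s)=\mathbb E\log\Big[\frac1L\sum_{j=1}^L\exp\Big(\sqrt{Ls}\,Z_j+Ls\,\mathbf 1\{j=1\}-\frac{Ls}2\Big)\Big]-\frac s2.$$

**Theorem 5.1.** *Let $G$ be any group of order $L\ge2$, and let $\Psi$ contain all its frequencies.*

1. *The free energy and the threshold are*
$$F=\max_{s\ge0}\Big\{\psi_L(s)-\frac{(L-1)s^2}{4\lambda^2}\Big\},\qquad\lambda_{\rm stat}^2=\inf_{s>0}\frac{(L-1)s^2}{4\psi_L(s)}.$$
2. *The model has a gap if and only if $L\ge5$.*
3. *As $L\to\infty$, $\lambda_{\rm stat}^2=(4+o(1))\log L/L$.*

**Theorem 5.2.**

1. *Synchronization over $SO(2)$ with frequencies $1,\dots,L$ has a gap if and only if $L\ge3$.*
2. *Synchronization over $SO(3)$ has a gap for every finite nonempty set of frequencies.*
3. *For $d\ge4$, synchronization over $SO(d)$ with only the defining representation has no gap.*

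**Remark.** The proof of Theorem 5.1(1) also applies when $\Pi$ is the identity, which is Gaussian community detection with $L$ communities. It therefore justifies the symmetric ansatz of [LKZ17] for the free energy of that model.

## 6 Finite groups and rotation groups: proofs

### 6.1 Two criteria

For a scalar $s$, write $\psi(s)$ for $\psi(s,\dots,s)$. For Haar-distributed $g$, let $\Lambda(u)=\log\mathbb E\,e^{uK(g)}$. Part 1 below is a multidimensional form of the third-moment criterion in [LKZ17].

**Lemma 6.1.**

1. *If $\mathbb EK^3>2M$, the model has a gap.*
2. *For $0\le s\le1$ and $u=u(s)=s(1+s)/(1+2s)$,*
$$\psi(s)\le\frac{Ms^2}4+\Lambda(u)-\frac{Mu^2}2-\frac{Mu^3}6.$$

*In particular, a single-frequency model has no gap if*

$$\Lambda(u)\le Mu^2/2+Mu^3/6\quad\text{for all }u\ge0. \tag{6.1}$$

*Proof.* Let $1+W$ be the density of $y/\sqrt{1+s}$ with respect to $\mathcal N(0,I)$. Since $\mathbb E|y|^2=M(1+s)$,

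$$\psi(s)=\frac M2\big(s-\log(1+s)\big)+\mathbb E(1+W)\log(1+W), \tag{6.2}$$

where the last expectation is under $\mathcal N(0,I)$.

Put $r=s/(1+s)$ and $w=s^2/(1+2s)$, and let $H_\alpha$ be the orthonormal Hermite polynomials. Mehler's formula and (3.1) give

$$W=\sum_{k\ge1}r^{k/2}h_k,\qquad h_k=\sum_{|\alpha|=k}\mathbb E[H_\alpha(\phi)]\,H_\alpha,$$

$$1+\mathbb EW^2=(1+w)^{M/2}\exp\big(\Lambda(u)-Mw\big). \tag{6.3}$$

*Part 1.* By (3.1), $h_1=h_2=0$ and $\|h_3\|^2=\mathbb EK^3/6$. Taking $r=1/2$ in (6.3) shows that $\|h_k\|^2=O(2^k)$. Hypercontractivity then gives $\mathbb E|W|^3=O(s^{9/2})$ as $s\to0$. Insert $(1+x)\log(1+x)\ge x+x^2/2-x^3/6$ into (6.2) to get

$$\psi(s)\ge\frac{Ms^2}4+\frac{\mathbb EK^3-2M}{12}s^3-O(s^4).$$

Now apply (3.3) with small $s$.

*Part 2.* By Jensen, the last term of (6.2) is at most $\log(1+\mathbb EW^2)$. We have $u^2=w+w^2$, $u+w=s$, and $\log(1+w)\le w-w^2/2+w^3/3$. Hence

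$$\begin{aligned}\frac2M\big(\psi(s)-\Lambda(u)\big)+u^2+\frac{u^3}3&\le s-\log(1+s)+\frac{w^2}2+\frac{u^3+w^3}3\\&=\frac{s^2}2+\int_0^s\frac{x^3}{1+x}\,dx-\frac{s^4}{2+4s}.\end{aligned}$$

The integral is at most $s^4/(3+3s)$, which is at most $s^4/(2+4s)$ when $s\le1$.

Under (6.1), a single-frequency model therefore has $F=0$ at $\lambda=1$. ∎

### 6.2 The binary channel

Let $y=\sqrt s\,x+Z$ with $x$ uniform on $\{\pm1\}$. Put $T=\mathbb E[x\mid y]=\tanh(\sqrt s\,y)$ and $b(s)=\mathbb ET^2$.

**Lemma 6.2.** *For all $s\ge0$, we have $b\le1-e^{-s}$ and $b+b^2-b^3\le s$.*

*Proof.* A change of measure and Jensen's inequality give

$$1-b=e^{-s/2}\,\mathbb E\operatorname{sech}(\sqrt sZ)\ge e^{-s}.$$

Next we show $\mathbb ET^4\le3b^2$. Choose $c$ with $c\,\mathbb Ey^2=b$. As $|y|$ grows, $T^2-cy^2$ changes sign once, from positive to negative, while $T^2+cy^2$ increases. The first has mean zero, so their product has nonpositive mean. Thus

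$$\mathbb ET^4\le c^2\mathbb Ey^4=c^2(s^2+6s+3)\le3b^2.$$

The derivative of the MMSE is minus the mean squared posterior variance [GWSV11]. So $b'=\mathbb E(1-T^2)^2\le1-(2b-3b^2)$. Since $1+2b-3b^2\ge0$,

$$(b+b^2-b^3)'=(1+2b-3b^2)\,b'\le1-(2b-3b^2)^2\le1.$$

Integrating from $0$ finishes the proof. ∎

### 6.3 Proof of Theorem 5.1

**Part 1.** Here $M=L-1$ and $K(g)=L\mathbf 1\{g=e\}-1$. So $\phi(G)$ is the regular simplex $\{\sqrt L(e_j-\mathbf 1/L)\}_{j\le L}$, whatever the group law is. Its symmetry group $S_L$ acts irreducibly on $\mathbf 1^\perp$. By Theorem 3.4, the maximizer in the proof of Theorem 3.2 can be taken to be a multiple of the identity. Thus all $s_a$ may be taken equal.

The observation $\sqrt{Ls}\,e_j+Z\in\mathbb R^L$, with $j$ uniform, consists of $y$ and an independent coordinate with law $\mathcal N(\sqrt s,1)$. That coordinate contributes $s/2$ to the KL divergence. Hence $\psi(s)=\psi_L(s)$.

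**Part 2.** We have $\mathbb EK^3=(L-1)(L-2)$, which exceeds $2M$ when $L\ge5$. Lemma 6.1 gives a gap in these cases.

For $L=2$, $\Lambda(u)=\log\cosh u\le u^2/2$, so (6.1) holds.

For $L=3$ there is one frequency, with $M=2$ and $K\in\{2,-1\}$. Under the tilt $e^{uK}$ with $u\ge0$, the probability $p$ of $K=2$ is at least $1/3$. So $\Lambda'''(u)=27p(1-p)(1-2p)\le2$. Integrating gives $\Lambda(u)\le u^2+u^3/3$, which is (6.1).

For $L=4$, Part 1 lets us take $G=\mathbb Z_2^2$ and $\phi=(x_1,x_2,x_3)$ with $x_3=x_1x_2$. Put $T_i=\tanh(\sqrt s\,y_i)$, $A=T_3$ and $B=T_1T_2$. The law of $y$ has density $1+AB$ with respect to the product of its marginals, and $\mathbb E[x_3\mid y]=(A+B)/(1+AB)$. Writing $\mathbb E_\otimes$ for the product law,

$$1-\mathbb E\big(\mathbb E[x_3\mid y]\big)^2=\mathbb E_\otimes\frac{(1-A^2)(1-B^2)}{1+AB}\ge(1-b)(1-b^2).$$

Here we used $1/(1+AB)\ge1-AB$ and the symmetry of $A$. By (2.1) and Lemma 6.2,

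$$\psi'(s)\le\tfrac32(b+b^2-b^3)\le\tfrac32s.$$

So $\psi(s)\le3s^2/4$, and there is no gap.

**Part 3.** We have $\psi_L(s)=(L-1)s/2-I(g;y)\ge(L-1)s/2-\log L$. Taking $s=4\log L/(L-1)$ gives $\lambda_{\rm stat}^2\le4\log L/(L-1)$.

For the lower bound, put $z=Ls$. It suffices to show that $\psi_L\le(1+o(1))z^2/(16\log L)$ uniformly in $z$. If $z\le\frac12\log L$, Jensen gives

$$\psi_L\le\log\mathbb Ee^{sK}\le(e^z-1-z)/L\le z^2/\sqrt L.$$

If $z>\frac12\log L$, apply Jensen to $Z_2,\dots,Z_L$ only:

$$\psi_L\le\mathbb E\log\big(1+e^{z/2+\sqrt zZ_1}/L\big)\le\log2+\sqrt z+(z/2-\log L)_+.$$

The last term is at most $z^2/(16\log L)$, and the other two are $o(z^2/\log L)$. ∎

### 6.4 Proof of Theorem 5.2

**Models with a gap.** For $SO(2)$ we have $M=2L$. The moment $\mathbb EK^3$ counts triples in $\{\pm1,\dots,\pm L\}^3$ with sum zero. There are $3L(L-1)$ of them, which exceeds $4L$ when $L\ge3$.

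For $SO(3)$, each frequency is real, has dimension $d_a\ge3$, and occurs in its own tensor square. The expectations $\mathbb E\chi_a\chi_b\chi_c$ are nonnegative integers. Hence

$$\mathbb EK^3\ge\sum_ad_a^3\ge3M.$$

Lemma 6.1 gives a gap in both cases. For the defining representation of $SO(3)$, the cubic invariant responsible is the determinant.

**Single frequencies.** For $SO(2)$ with $L=1$, we have $\Lambda(u)=\log I_0(2u)\le u^2$, where $I_0$ is the modified Bessel function. So (6.1) holds. For $SO(d)$ with $d\ge4$, (6.1) is Lemma A.1 with $x=du$.

**The circle with two frequencies.** Here $\phi_k(\theta)=\sqrt2(\cos k\theta,\sin k\theta)$ for $k=1,2$. We must show that $\psi(s_1,s_2)\le(s_1^2+s_2^2)/2$ on $[0,1]^2$.

The KL divergence of $(y_1,y_2)$ from a product law is the sum of the two marginal divergences and $I(y_1;y_2)$. Apply Lemma 6.1(2) to each marginal. With $u_k=u(s_k)$,

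$$\psi(s_1,s_2)\le\frac{s_1^2+s_2^2}2-\frac{u_1^3+u_2^3}3+I(y_1;y_2). \tag{6.4}$$

Put $X=\phi_2(\theta)$ and $J=I(y_1;X)$. We bound the last term of (6.4) in three steps.

*Step 1: $I(y_1;y_2)\le(1-e^{-s_2})J$.* This is an entropic stability argument in the sense of [CE22].

The log-Laplace transform of $X$ is $h\mapsto\gamma(|h|^2)$, where $\gamma(t)=\log I_0(\sqrt{2t})$. The product formula $I_0(x)=\prod_k(1+x^2/j_k^2)$, over the positive zeros $j_k$ of $J_0$, shows that $\gamma$ is concave. Since $\gamma'(0)=1/2$, the Hessian of the log-Laplace transform is at most $I$ everywhere. So every exponential tilt $\nu_0$ of the law of $X$ is $1$-subgaussian about its mean. By the Donsker–Varadhan inequality, for every law $\nu$,

$$\tfrac12|\mathbb E_\nu X-\mathbb E_{\nu_0}X|^2\le\mathrm{KL}(\nu\|\nu_0).$$

The posterior of $X$ given $y_2$ is such a tilt. The variables $y_1,y_2$ are independent given $X$, so $I(y_1;y_2)=I(X;y_2)-I(X;y_2\mid y_1)$. The I–MMSE identity now gives

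$$\partial_{s_2}I(y_1;y_2)=\tfrac12\mathbb E\big|\mathbb E[X\mid y_1,y_2]-\mathbb E[X\mid y_2]\big|^2\le I(y_1;X\mid y_2)=J-I(y_1;y_2).$$

Integrating proves the claim.

*Step 2: $J\le s_1(1-e^{-2s_1})/4$.* The variable $X$ is equivalent to $\theta$ modulo $\pi$. We use the sharp logarithmic Sobolev inequality on a circle of length $\pi$ [EY87]: a positive smooth probability density $f$, relative to the uniform law, satisfies

$$\int f\log f\le\frac18\int\frac{(f')^2}f.$$

Apply it to the posterior density, which is proportional to $\cosh(\sqrt{s_1}\langle\phi_1(\theta),y_1\rangle)$, and average over $y_1$. This gives

$$J\le\frac18\,\mathbb E\Big[s_1\langle\phi_1'(\theta),y_1\rangle^2\tanh^2\big(\sqrt{s_1}\langle\phi_1(\theta),y_1\rangle\big)\Big]=\frac{s_1}4\,b(2s_1).$$

The equality holds because $\phi_1'$ and $\phi_1$ are orthogonal and have squared norm $2$. Now use Lemma 6.2.

*Step 3: comparison.* Put $z_k=s_k/(1+s_k/2)$. We have $x/(1-e^{-x})=x/2+(x/2)\coth(x/2)$, and $s\coth s\ge1+s^2/4$ on $[0,1]$. It follows that

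$$1-e^{-s_2}\le z_2,\qquad J\le z_1^2/2.$$

Also $z_k\le\frac{14}{13}u_k$, since this is equivalent to $14s_k^2-10s_k+2\ge0$. As $(14/13)^3<5/4$ and $(5/8)^3<1/4$,

$$I(y_1;y_2)\le\tfrac58u_1^2u_2\le4^{-1/3}u_1^2u_2\le\frac{u_1^3+u_2^3}3.$$

The last step is the AM–GM inequality for $u_1^3/2,\ u_1^3/2,\ u_2^3$. Together with (6.4), this completes the proof. ∎

## 7 Future directions

**The critical point.** Theorem 3.3 makes no claim at $\kappa=1$. For models with a gap, it would be interesting to find the optimal testing error there and the width of the transition window.

**Other sets of frequencies.** Formula (3.3) characterizes the gap for every pair $(G,\Psi)$, but the criteria in Lemma 6.1 are only sufficient conditions. We do not know a purely representation-theoretic description of all models without a gap.

**Growing models.** We take $n\to\infty$ with $G$ and $\Psi$ fixed. A quantitative form of Proposition 4.1 would show how fast $M$ may grow while Theorem 3.2 remains accurate.

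## A The trace of a random rotation

**Lemma A.1.** *Let $g$ be Haar-distributed on $SO(d)$, with $d\ge4$. For all $x\ge0$,*

$$\log\mathbb E\,e^{x\operatorname{tr}g}\le\frac{x^2}2+\frac{x^3}{6d}.$$

*Proof for $d=4$.* Through the double cover $SU(2)^2\to SO(4)$, the trace is a product of two independent $SU(2)$ traces. Its odd moments vanish, and its $2k$-th moment is the square of the $k$-th Catalan number. Hence

$$\mathbb E\,e^{x\operatorname{tr}g}=\sum_kr_k\frac{(x^2/2)^k}{k!},\qquad r_0=1,\qquad\frac{r_{k+1}}{r_k}=\frac{4(2k+1)}{(k+2)^2}.$$

The values $r_1,\dots,r_5$ are $1,\frac43,\frac53,\frac{28}{15},\frac{28}{15}$. Further, $r_k<1.7$ for $6\le k\le8$, and $r_k<1$ for $k\ge9$. In every case $r_k\le1+\frac38k(k-1)(2/3)^k$. Summing gives

$$\mathbb E\,e^{x\operatorname{tr}g}\le e^{x^2/2}\Big(1+\frac{x^3}{24}\,xe^{-x^2/6}\Big).$$

For $x\le1.35$ we have $xe^{-x^2/6}\le1$. For $x\ge1.35$ we have $xe^{-x^2/6}\le\sqrt{3/e}<1.051<1+x^3/48$. So, with $y=x^3/24$, the bracket is at most $1+y+y^2/2\le e^y$.

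*Proof for $d\ge5$.* Let $\mathsf H(\nu)$ be the product of the hook lengths of a partition $\nu$. We use two classical facts (see [GW09]).

- The irreducible $GL_d$-module with highest weight $(\nu_1,\dots,\nu_d)$ has a one-dimensional space of $SO(d)$-invariants if all $\nu_i$ have the same parity. Otherwise it has no invariants.
- We have $\sum_{\mu\vdash m}1/\mathsf H(2\mu)=1/(2^mm!)$.

By Schur–Weyl duality and the hook length formula, $\mathbb E\,e^{x\operatorname{tr}g}=\sum_\nu x^{|\nu|}/\mathsf H(\nu)$. The sum runs over partitions $(\nu_1,\dots,\nu_d)$ whose parts have equal parity.

The even partitions contribute at most $e^{x^2/2}$. An odd partition has the form $\nu=2\mu+(1^d)$, and

$$\mathsf H(\nu)=\mathsf H(2\mu)\prod_{i=1}^d(2\mu_i+d-i+1)\ge\mathsf H(2\mu)\,(d-1)!\,(d+2|\mu|).$$

So the odd partitions contribute at most $e^{x^2/2}\frac{x^d}{(d-1)!}\,\mathbb E\frac1{d+2N}$, where $N$ is Poisson with mean $x^2/2$. Using $t^2\le e^{t^2-1}$,

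$$\mathbb E\frac1{d+2N}=\int_0^1t^{d-1}e^{x^2(t^2-1)/2}\,dt\le\frac1{x^2+d-2}\le\frac1{2x\sqrt{d-2}}.$$

Write $x=du$ and $z=eu$. Stirling's bound $d!\ge\sqrt{2\pi d}\,(d/e)^d$ gives

$$\log\mathbb E\,e^{x\operatorname{tr}g}-\frac{x^2}2\le\log(1+c_dz^{d-1}),\qquad c_d=\frac e{\sqrt{8\pi d(d-2)}}.$$

The right side is at most $\log(1+c_dz^4)+(d-5)\max(\log z,0)$. We have $\log(1+y)\le y/\sqrt{1+y}\le y^{3/4}/\sqrt2$ and $\log z\le z^3/(3e)$. So it is at most

$$\Big(\frac{e^3c_d^{3/4}}{\sqrt2}+\frac{e^2}3(d-5)\Big)u^3.$$

For $d=5$, the coefficient is less than $3.3<25/6$. For $d\ge6$, it is less than $2.8+2.5(d-5)<d^2/6$. Since $d^2u^3/6=x^3/(6d)$, the lemma follows. ∎
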